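\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Nilpotent centralizers in every characteristic]{Good filtrations for nilpotent centralizers in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Hardesty proved that, in good characteristic, restriction to the reductive part of a nilpotent centralizer preserves good filtrations. We determine in every characteristic the nilpotent orbits for which this remains true. There are no exceptions for $p\ge5$, and there are six for $p=3$. For $p=2$ there are twenty-nine in the exceptional groups, together with an explicit family in the orthogonal groups.
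\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\bk$ of characteristic $p>0$, and let $G$ be a connected reductive $\bk$-group with Lie algebra $\fg$. A connected reductive subgroup $H$ forms a \emph{Donkin pair} $(G,H)$ if restriction from $G$ to $H$ preserves the class of modules with a good filtration. All subgroups, including stabilizers, are taken to be reduced. A \emph{Levi factor} of a connected group $K$ is a closed subgroup mapping isomorphically onto $K/R_u(K)$.

Call a nilpotent element $x\in\fg$ a \emph{Donkin element} if its connected stabilizer $(G^x)^\circ$ has a Levi factor $H$ such that $(G,H)$ is a Donkin pair. By a theorem of Achar and Hardesty~\cite[Theorem~1.1]{ah}, every nilpotent element has this property when $p$ is good for $G$. Their Levi factor is the one cut out by an associated cocharacter. In this paper we drop the hypothesis on $p$ and find all Donkin elements.

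A Bala--Carter label determines a nilpotent orbit in any characteristic (see \S\ref{ss:standard}), although in bad characteristic there may be further orbits. For the spin group of a quadratic space $(V,Q)$ we use the following notation instead. Choose a maximal torus of $G^x$, let $V_0\subset V$ be its zero weight space, and let $a_m$ be the number of pairs of opposite nonzero weights of $V$ that have multiplicity $m$.

\begin{thm}\label{thm:main}
Let $G$ be quasi-simple and simply connected. A nilpotent element $x\in\fg$ fails to be a Donkin element in exactly the following cases.
\begin{enumerate}
\item $G$ is exceptional and the orbit of $x$ appears in Table~\ref{tab:main}.
\item $p=2$, $G=\Spin(V)$, and there is an odd $m\ge3$ such that either $a_m\ge2$, or $a_m=1$ and some $v\in V_0$ satisfies $x^mv=0$ and $Q(x^{(m-1)/2}v)\ne0$.\label{it:orth}
\end{enumerate}
\end{thm}

\begin{table}[ht]
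\[
\begin{array}{ccl}
p & G & \text{Orbits}\\ \hline
3 & E_7 & A_3A_2A_1,\ A_4A_2\\
3 & E_8 & \text{the two labels for $E_7$, and } D_4(a_1)A_2,\ A_4A_2A_1\\ \hline
2 & F_4 & A_2\tilde A_1\\
2 & E_6 & A_2A_1^2\\
2 & E_7 & A_2A_1^2,\ A_2A_1^3,\ A_2^2,\ A_2^2A_1,\ A_3A_2,\ A_3A_2A_1,\ A_4A_2,\ D_5(a_1)A_1,\ A_6\\
2 & E_8 & \text{the nine labels for $E_7$, and } A_2^2A_1^2,\ D_4(a_1)A_2,\ D_4A_2,\\
  &     & A_4A_2A_1,\ A_4A_3,\ D_5(a_1)A_2,\ A_6A_1,\ D_5A_2,\ D_7(a_1)
\end{array}
\]
\caption{The exceptions in exceptional groups}\label{tab:main}
\end{table}

This gives the exact range of validity of the Achar--Hardesty theorem.

\begin{cor}\label{cor:range}
Let $G$ be connected and reductive. Every nilpotent element of $\fg$ is a Donkin element if one of the following holds:
\begin{enumerate}
\item $p\ge5$;
\item $p=3$ and $G$ has no factor of type $E_7$ or $E_8$;
\item $p=2$ and every factor of $G$ has type $A_n$, $C_n$, $B_3$, $D_4$ or $G_2$.
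\end{enumerate}
The converse holds when the derived group of $G$ is simply connected.
\end{cor}

In bad characteristic the existence of a Levi factor is itself an issue. Babinski and Stewart~\cite{bs} proved it for the classical groups, and raised the possibility that it fails for exceptional groups. Our proof shows that it does not.

\begin{cor}\label{cor:levi}
If $G$ is of exceptional type, then $(G^x)^\circ$ has a Levi factor for every nilpotent $x\in\fg$.
\end{cor}

As in~\cite{ah}, the positive statements come from chains of known Donkin pairs. We use the main theorem of that paper only for classical groups. The groups $(G^x)^\circ/R_u$ are described in all characteristics by Liebeck and Seitz~\cite{ls}, and many of the subgroups below occur there or in~\cite{ah}. We locate the Levi factors using Kempf's instability theory and the work of Clarke and Premet~\cite{cp}. The obstructions we find depend only on root data and weights, so they rule out all Levi factors at once.

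Section~\ref{sec:prelim} collects general lemmas, examples and non-examples of Donkin pairs, and facts about nilpotent orbits. Section~\ref{sec:proof} proves the theorem, first for classical and then for exceptional groups.

\begin{rmk}
The proof is case by case. It uses the characteristic~$0$ tables of~\cite[\S13.1]{carter}, the known numbers of nilpotent orbits in bad characteristic, and Howlett's tables~\cite{howlett}, but no new computer calculation.
\end{rmk}

\section{Preliminaries}\label{sec:prelim}

We write $G'$ for the derived group of $G$ and number simple roots as in Bourbaki. The natural module of $\SL_2$ is $N$, that of a second copy of $\SL_2$ is $N'$, and $\chi_n$ and $T(n)$ are the Weyl character and the indecomposable tilting module of highest weight $n$. See~\cite{jan:rag} for background.

\subsection{General lemmas on Donkin pairs}

Good filtrations can be detected on the derived group, or after pullback along a central isogeny. A central isogeny also identifies nilpotent elements and induces isogenies of their connected stabilizers~\cite[2.7]{jan:no}. Levi factors correspond under these isogenies, because a central subgroup scheme of multiplicative type in a connected group lies in every maximal torus. In particular, Donkin elements map to Donkin elements.

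\begin{lem}\label{lem:levi}
Let $M$ be a Levi subgroup of $G$, with Lie algebra $\fm$.
\begin{enumerate}
\item For $H\subset M$, the pair $(G,H)$ is a Donkin pair if and only if $(M,H)$ is.
\item If $x\in\fm$ is a Donkin element for $G$, then it is one for $M$, and its components are Donkin elements for the quasi-simple factors of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By~\cite{mathieu}, $(G,M)$ is a Donkin pair. Conversely, up to a character twist, each dual Weyl module of $M$ is a $Z(M)^\circ$-weight space in a dual Weyl module of $G$~\cite[II.5.21]{jan:rag}, hence a direct summand.

(2) Let $H$ be a Levi factor of $(G^x)^\circ$ with $(G,H)$ a Donkin pair. After conjugation, $H$ contains $Z=Z(M)^\circ$. Then $C_H(Z)$ is a Levi subgroup of $H$ and a Levi factor of $(M^x)^\circ$. For a quasi-simple factor $M_i$ of $M$, the normal subgroup $(C_H(Z)\cap M_i)^\circ$ is a Levi factor of the connected stabilizer in $M_i$. Now apply~(1).
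\end{proof}

An element $x\in\fm$ is \emph{distinguished} in $\fm$ if $Z(M)^\circ$ is a maximal torus of $G^x$. Every nilpotent element is distinguished in some Levi subalgebra. From now on $M$ denotes such a Levi subgroup for $x$, and we put
\[
S=Z(M)^\circ,\qquad K=(G^x)^\circ,\qquad \bar K=K/R_u(K).
\]

\begin{lem}\label{lem:recog}
\begin{enumerate}
\item Every Levi factor of $K$ is conjugate to one containing $S$, and then has the same root datum as $\bar K$.
\item The Weyl group of $\bar K$ is a subgroup of $N_G(M)/M$. Let $r\in N_G(M)/M$ act on $S$ as a reflection, and put $M_r=C_G((S^r)^\circ)$. Then $r$ comes from a root of $\bar K$ if and only if $(M_r^x)^\circ$ is not solvable.
\item A connected reductive subgroup $H\subset K$ with $H'$ simply connected embeds in $\bar K$. It is thus a Levi factor if it has the same rank and number of roots as $\bar K$.
\end{enumerate}
\end{lem}

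\begin{proof}
Part (1) is the conjugacy of maximal tori. For (2), $N_K(S)$ maps onto the Weyl group of $\bar K$, and $(M_r^x)^\circ$ maps onto the centralizer of $(S^r)^\circ$ in $\bar K$. For (3), the kernel of $H\to\bar K$ is infinitesimal and unipotent. If its Lie algebra were nonzero, it would contain a root space, hence the opposite root space, hence their bracket. That bracket is a nonzero toral subalgebra, since $H'$ is simply connected.
\end{proof}

\subsection{Examples and non-examples of Donkin pairs}

The following list is extracted from~\cite[\S2.2]{ah}. The pair $(\SL_8,\PGL_3)$ is treated there, and the others go back to~\cite{donkin,mathieu,brundan,vdk,hm}.

\begin{prop}\label{prop:list}
Levi subgroups and diagonal subgroups $H\subset H\times\dots\times H$ give Donkin pairs. So do the following natural embeddings into simply connected groups.
\begin{enumerate}
\item For all $p$: the foldings $(A_{2n-1},C_n)$, $(D_n,B_{n-1})$, $(D_4,G_2)$, $(E_6,F_4)$, and the pairs $(B_3,G_2)$ and $(C_{n+m},C_nC_m)$.
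\item For $p>2$: $(\SL_n,\SO_n)$, $(\Spin_{r+s},\Spin_r\cdot\Spin_s)$ and $(G_2,A_1\tilde A_1)$.
\item The image of $\SL_2$ in $\SL(\Sym^nN)$ for $p>n$, and the adjoint embedding $\PGL_3\subset\SL_8$ for $p>3$.
\end{enumerate}
\end{prop}

Restriction along a Donkin pair preserves tilting modules. This gives our two obstructions in characteristic $2$.

\begin{lem}\label{lem:non}
Let $p=2$, and let $A\subset G$ be semisimple of rank one. Then $(G,A)$ is not a Donkin pair in the following cases.
\begin{enumerate}
\item $G=\SO(V)$ with $\dim V$ even, and the only nonzero weights of the coroot of $A$ on $V$ are $\pm2$, each of multiplicity $m\ge3$.
\item $G=E_8$, and either $A\cong\PGL_2$, or the centralizer of a maximal torus of $A$ has type $A_6A_1$, $A_4A_2A_1$, $A_4A_3$ or $D_5A_2$.
\end{enumerate}
\end{lem}

\begin{proof}
For an $\SL_2$-module $X$, let $t(X)$ be the value of its character at $\sqrt{-1}$. If $n\ge1$, then $T(n)$ is a summand of $N^{\otimes n}$, so it is free over the subgroup generated by an involution. Its character is divisible by $\chi_1$, by Donkin's tensor product formula. Hence, for tilting $X$, the integer $t(X)$ is the number of Jordan blocks of size one of an involution on $X$. Suppose now that $(G,A)$ is a Donkin pair.

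(1) As an $A$-module, $V\cong T(2)^m\oplus V''$ with $V''$ trivial. The radical of the bilinear form on $V^A$ is the socle of $T(2)^m$, so $V''$ is nondegenerate. By Lemma~\ref{lem:levi}(1) we may replace $V$ by $(V'')^\perp\cong T(2)^m$.

The only dominant weight of $D_{2m}$ below $\varpi_2$ is $0$. The Weyl module of highest weight $\varpi_2$ is the Lie algebra of $\Spin_{4m}$, whose centre has dimension $2$. So the tilting module $X$ of highest weight $\varpi_2$ has the character of $\wedge^2V\oplus\bk^2$. This gives $t(X)=2-2m<0$, which is impossible.

(2) The module $\fg$ is tilting. There are four classes of involutions in $G$, and they have $132$, $64$, $28$ and $8$ Jordan blocks of size one on $\fg$~\cite{lawther}. If $A\cong\PGL_2$, then $t(\fg)$ is the trace of an involution of $E_8(\mathbb C)$, so it is $24$ or $-8$. Otherwise the coroot of $A$ is conjugate to $\varpi_3^\vee$, $\varpi_4^\vee$, $\varpi_5^\vee$ or $\varpi_6^\vee$. Its weights $0,2,4,6$ on $\fg$ then have multiplicities
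\[
(52,35,7,0),\quad(36,30,15,5),\quad(40,30,10,0),\quad(54,30,3,0),
\]
so $t(\fg)=-4,-4,0,0$, respectively. None of these values is allowed.
\end{proof}

\subsection{Standard orbits}\label{ss:standard}

A \emph{Dynkin cocharacter} is a conjugate of the cocharacter of $G'$ given by a nonzero weighted Dynkin diagram. Such a $\tau$ defines a grading $\fg=\bigoplus\fg(i)$, a parabolic subgroup $P$, and a Levi subgroup $L=C_G(\tau)$. Let $L^\perp$ be generated by $L'$ and the cocharacters of a maximal torus of $L$ that are orthogonal to $\tau$, for a fixed invariant inner product. Let $\fg(2)^\sst$ be the complement of the null cone of $L^\perp$ in $\fg(2)$. We use three known facts.

\begin{itemize}
\item[(F1)] (Kempf~\cite{kempf}.) Let a reductive group act on an affine variety, and let $y$ be a point with non-closed orbit. There is a class of \emph{optimal} cocharacters $\lambda$, for which $\lim_{t\to0}\lambda(t)y$ lies in a closed orbit. They all define the same parabolic subgroup. This subgroup contains the stabilizer of $y$, and each of its maximal tori contains an optimal cocharacter.
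\item[(F2)] (\cite{cp}, building on Hesselink, Kirwan and Ness.) The sets $\fg(2)^\sst$ are nonempty. The nonzero nilpotent elements are partitioned into the \emph{strata} $G\cdot(\fg(2)^\sst+\fg({\ge}3))$, one for each nonzero diagram. An element of $\fg({\ge}2)\smallsetminus\fg({\ge}3)$ lies in $\fg(2)^\sst+\fg({\ge}3)$ if and only if $\tau$ is optimal for it.
\item[(F3)] (\cite{hs,ls}.) There are as many nilpotent orbits as weighted Dynkin diagrams if $p$ is good, if $G$ has type $E_6$, or if $(G,p)$ is $(F_4,3)$, $(E_7,3)$ or $(E_8,5)$. For $(E_8,3)$ there is one more.
\end{itemize}

By (F1), a cocharacter of a Levi subgroup $M$ is optimal for a nilpotent $x\in\fm$ in $M$ if and only if it is so in $G$. If a stratum is a single orbit, then $\fg(2)^\sst$ is a single $L$-orbit, because all its points have the same optimal parabolic $P$.

\begin{lem}\label{lem:semi}
The variety $\fg(2)^\sst$ is affine, and no nonzero $L$-semi-invariant polynomial on $\fg(2)$ vanishes at any of its points.
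\end{lem}

\begin{proof}
Let $h$ be a nonzero semi-invariant and $f$ a nonconstant homogeneous $L^\perp$-invariant. By geometric reductivity over a base~\cite{seshadri,fk}, some powers of $h$ and $f$ lift to semi-invariants $\tilde h$ and $\tilde f$ over the Witt vectors of $\bk$. In characteristic $0$ the semistable locus is a single orbit, so it equals $\{\tilde f\ne0\}$, and $\tilde h$ divides a power of $\tilde f$. By Gauss's lemma, $h$ divides a power of $f$. Taking $h$ to be another invariant shows that $\fg(2)^\sst=\{f\neq0\}$. Both claims follow.
\end{proof}

Put $d(\tau)=\dim\fg(0)-\dim\fg(2)$. This is the dimension of the reductive centralizer in characteristic $0$.

\begin{prop}\label{prop:standard}
Let $\tau$ be the Dynkin cocharacter of a distinguished diagram of a Levi subgroup $M$. Then $\fm(2)^\sst$ is a single $(L\cap M)$-orbit, and its elements are distinguished in $\fm$. For $x\in\fm(2)^\sst$, the group $H_x=(L^x)^\circ$ is a Levi factor of $(G^x)^\circ$. We have $\dim H_x\ge d(\tau)$, with equality if and only if $Lx=\fg(2)^\sst$.
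\end{prop}

\begin{proof}
If a point of $\fm(2)^\sst$ were not distinguished, then by (F1) and (F2) a conjugate of $\tau$ would be a Dynkin cocharacter of a proper Levi subgroup of $M$. This contradicts the choice of diagram. A closed $(L\cap M)$-orbit in $\fm(2)^\sst$ is affine, so its connected stabilizer is reductive~\cite{richardson}, and hence equals $S$. That orbit has dimension $\dim\fm(0)-\dim S=\dim\fm(2)$, so it is all of $\fm(2)^\sst$.

Next we argue as for Luna's criterion. The fixed locus of $S$ in $\fg(2)^\sst$ is $\fm(2)^\sst$. If $Lx$ were not closed in $\fg(2)^\sst$, then (F1) would give a cocharacter of $L$ commuting with $S$ and taking $x$ to a limit in $\fm(2)^\sst\smallsetminus Lx$, which is empty. So $Lx$ is closed and $H_x$ is reductive, and the dimension statement follows. Finally, $G^x\subset P$ and $x$ is homogeneous, so $G^x=L^x\ltimes R_u(P)^x$.
\end{proof}

We call such an $x$ and its orbit \emph{standard}, and give them the Bala--Carter label of $(M,\tau)$. For example, the sum of the simple root vectors of $M$ is standard; we call it \emph{regular} in $\fm$. Each stratum contains exactly one standard orbit. When $p$ is good, $\tau$ is associated with $x$, and $H_x$ is the group considered in~\cite{ah}.

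\subsection{Subgroups of centralizers}

Each construction below gives a subgroup $H\subset G^x$ with $H'$ simply connected, for which $(G,H)$ is a Donkin pair by Proposition~\ref{prop:list}. Here $G$ is simply connected, and in (C2)--(C4) it has type $E_8$.

\begin{itemize}
\item[(C1)] Let $M^\dagger$ be generated by the root subgroups for the roots orthogonal to all roots of $M$. It is the derived group of a Levi subgroup. It commutes with $M'$ if $G$ is simply laced or of type $G_2$, if $p=2$, or if $M$ has type $A_2$ in $F_4$. In these cases take $H=SM^\dagger$.

\item[(C2)] Let $M'$ be the standard $D_n$ in the subsystem subgroup $D_8$, with $2\le n\le7$. Suppose that $x$ kills a nonsingular vector $v\in\bk^{2n}$, as the regular element does. Take for $H$ the group $B_{8-n}$ attached to $\bk v\oplus\bk^{16-2n}$. It is obtained by folding from a Levi subgroup of type $D_{9-n}$.

\item[(C3)] The group $G$ contains commuting subgroups $G_2$ and $F_4$, obtained by folding from Levi subgroups of types $D_4$ and $E_6$~\cite{seitz,ls}. Their long root subgroups are root subgroups of $G$. The orbits $D_4$ and $A_1^3$ contain the regular element and a short root vector of $\fg_2$. The orbits $E_6$ and $A_5$ contain the regular elements of $\mathfrak f_4$ and of its Levi subalgebra $C_3$. For these four orbits take $H=F_4$, $F_4A_1\subset E_6A_1$, $G_2$ and $G_2A_1\subset D_4A_1$, respectively.

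The orbit $E_6(a_3)$ also meets $\mathfrak f_4$, and again we take $H=G_2$. Indeed, here $\fm(2)=(\bk^2\otimes\bk^2\otimes\bk^2)\oplus\bk^2\oplus\bk^2$, and the folding exchanges the last two tensor factors and the last two summands. The vector
\[
(e_1\otimes e_1\otimes e_1+e_2\otimes e_2\otimes e_2,\ e_1+e_2,\ e_1+e_2)
\]
lies in $\mathfrak f_4$ and has finite stabilizer in $\GL_2^3$. So it lies in the dense orbit.

\item[(C4)] If $H_0$ has been constructed for $x_0$, and $y$ is nilpotent in its Lie algebra, then any subgroup of $H_0^y$ fixes $x_0+y$. We use this with $y$ a sum of root vectors orthogonal to the Levi subgroup of $x_0$, and with a subgroup of $H_0^y$ forming a Donkin pair with $H_0$.
\end{itemize}

\begin{lem}\label{lem:d5a1}
Let $G=E_7$, and let $x$ be standard of type $D_5(a_1)A_1$, with diagram $2000200$. Then $H_x$ is a group $\PGL_2\subset L'=\SL_4\times\SL_3$. It projects to the stabilizer of a nonsingular vector in $\SO_4\subset\SL_4$, and to $\SO_3\subset\SL_3$.
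\end{lem}

\begin{proof}
The group $H_x$ has rank one and $d(\tau)=3$, so $Lx$ is dense in
\[
\fg(2)=\Hom(\bk^3,\wedge^2\bk^4)\oplus\bk^4.
\]
For a general point $(\phi,s)$, the Pfaffian is nondegenerate on the image of $\phi$. By Witt's theorem, we may identify $\bk^4$ with $N\otimes N'$ so that this image is $(\Sym^2N^*)^*\otimes\wedge^2N'$. Then $\phi$ is fixed by $\SO_4$, acting on $\bk^3$ through $\SO(\mathrm{Pf}\circ\phi)$. A general $s$ is nonsingular for $\SO_4$, and its stabilizer is a diagonal $\PGL_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If $x=0$ or $x$ is distinguished in $\fg$, then $\bar K$ is $G$ or is trivial, and there is nothing to prove. In type $G_2$, every other $x$ is a root vector, and $M^\dagger$ is a Levi factor by Lemma~\ref{lem:recog}(3). So every nilpotent element in type $G_2$ is a Donkin element.

\subsection{Proof for classical groups}\label{ss:class}

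Type $A$ and odd $p$ are covered by~\cite{ah}. Let $p=2$. We compute in $\Sp(V)$ or $\SO(V)$, with bilinear form $b$; the chains of Donkin pairs that we use lift to $\Spin(V)$.

Write $V=V_0\oplus\bigoplus_i(V_{\varepsilon_i}\oplus V_{-\varepsilon_i})$ as a sum of $S$-weight spaces. Since $S$ is a maximal torus of $K$, the $\varepsilon_i$ form a basis of its character lattice, and $x$ has one Jordan block on each $V_{\pm\varepsilon_i}$. The roots of $\bar K$ are among the $\pm\varepsilon_i\pm\varepsilon_j$, $\pm\varepsilon_i$ and $\pm2\varepsilon_i$. Its Weyl group permutes the $\pm\varepsilon_i$ and preserves their multiplicities. Hence $\bar K=\prod_m\bar K_m$, where $\bar K_m$ has rank $a_m$ and involves the weights of multiplicity $m$.

The weight spaces of dimension $m$ together form $\bk^{2a_m}\otimes J_m$, where $J_m=\bk[x]/(x^m)$. Give $J_m$ the symmetric form $\beta(f,g)$ equal to the coefficient of $x^{m-1}$ in $fg$. It is alternating exactly when $m$ is even. Then $b$ is the product of a symplectic form with $\beta$. In the orthogonal case $Q(u\otimes f)=q(u)\beta(f,f)$, with $q$ hyperbolic. So $K$ contains the group $H_m$ defined by
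\[
H_m=\SO_{2a_m}\quad\text{if $V$ is orthogonal and $m$ is odd},\qquad H_m=\Sp_{2a_m}\quad\text{otherwise.}
\]
In the second case $H_m\cong\bar K_m$, by Lemma~\ref{lem:recog}(3).

\subsubsection*{Symplectic groups}
The group $\prod H_m$ is a Levi factor. If $m$ is even, a symplectic basis of $J_m$ embeds $H_m$ diagonally in a Levi subgroup $\GL_{2a_m}^{m/2}$. If $m$ is odd, an orthonormal basis embeds it diagonally in $\Sp_{2a_m}^m$. By Proposition~\ref{prop:list}, $x$ is a Donkin element.

\subsubsection*{Orthogonal groups}
For odd $m=2j+1$, the group $K$ preserves the quadratic form $Q_m(v)=Q(x^jv)$ on $\ker x^m$. Let $\bar V_m$ be the quotient of $\ker x^m$ by the singular vectors in the radical of the polar form. The nonzero weight spaces contribute $(\bk^{2a_m},q)$ to $\bar V_m$. Put $Z_m=V_0\cap\ker x^m$.

\begin{lem}\label{lem:odd}
Let $m$ be odd and $a_m\ge1$. If $Q_m$ vanishes on $Z_m$, then $H_m\cong\bar K_m$. Otherwise $\bar K_m$ is not a torus.
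\end{lem}

\begin{proof}
In the first case, $K\to\SO(\bar V_m)$ restricts to an isomorphism on $H_m$. It factors through $\bar K_m$, which has the same rank as $H_m$. This proves the claim.

In the second case choose $v\in Z_m$ with $Q(x^jv)\ne0$. Replacing $v$ by some $x^cv$, we may assume that $Q(x^iv)=0$ for $i>j$. Let $\varepsilon$ have multiplicity $m$, and let $e,f$ generate the $\bk[x]$-modules $V_\varepsilon,V_{-\varepsilon}$. Choose $\bk[x]$-linear maps $\phi\colon V_{-\varepsilon}\to V_0$ and $\psi\colon V_{-\varepsilon}\to V_\varepsilon$ with
\[
\phi f=v,\qquad b(\psi f,x^{2i}f)=Q(x^iv)\quad(0\le i\le j).
\]
Since $b(x^iv,v)=0$ for all $i$, the functions $Q(\phi w)$ and $b(\psi w,w)$ are both additive in $w$, and so they are equal. Let $\phi^*\colon V_0\to V_\varepsilon$ be adjoint to $\phi$. Then $g=1+\phi+\phi^*+\psi$ preserves $Q$ and commutes with $x$.

In $\bar V_m$, the element $g$ fixes $\bar e$ and $\bar v$, and $g\bar f=\bar f+\bar v+c\bar e$ with $c\ne0$. Define $g'$ in the same way with $\varepsilon$ and $-\varepsilon$ exchanged. Then $S$, $g$ and $g'$ generate a connected group that centralizes $\ker\varepsilon$ and acts irreducibly on $\langle\bar e,\bar v,\bar f\rangle/\langle\bar v\rangle$. So $\bar K$ has a root proportional to $\varepsilon$.
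\end{proof}

Thus condition~\eqref{it:orth} of the theorem says that $\bar K_m$ is not a torus for some odd $m\ge3$.

Suppose first that this condition fails. Then $H_m\cong\bar K_m$ for all $m\geq2$, and also for $m=1$ if $Q(Z_1)=0$. If $Q(Z_1)\ne0$, choose a nonsingular $v\in Z_1$, taking it in the radical of $b$ when $\dim V$ is odd. The form $b$ vanishes on $Z_1$, since a nondegenerate plane in $Z_1$ would enlarge $S$. So $\bar V_1\cong\bk^{2a_1}\oplus\bk v$. We replace $H_1$ by $\SO(\bk^{2a_1}\oplus\bk v)\subset K$, and then $H_1\cong\bar K_1$ as in the lemma.

Now $\prod H_m$ is a Levi factor. The factors with $m$ even lie diagonally in general linear factors of a Levi subgroup. Those with $m\ge3$ odd are tori. Finally, $H_1$ is the orthogonal factor of a Levi subgroup, or is obtained from it by folding. So $x$ is a Donkin element.

Conversely, suppose that $\bar K_m$ is not a torus for some odd $m\ge3$, and let $H\supset S$ be a Levi factor. Let $\varepsilon_1$ have multiplicity $m$. We claim that $2\varepsilon_1$ is not a root of $H$. Otherwise its root $\SL_2$ acts on $V_{\varepsilon_1}\oplus V_{-\varepsilon_1}$ as $N\otimes\bk^m$, with $Q$ vanishing on all pure tensors. This gives a nondegenerate alternating form on $\bk^m$, although $m$ is odd.

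So either $\varepsilon_1$ is a root of $H$, or $H$ has a Levi subgroup with roots $\pm\varepsilon_1\pm\varepsilon_2$. In the first case let $A$ be the rank-one subgroup with roots $\pm\varepsilon_1$. In the second let $A$ be the diagonal subgroup of the two rank-one factors. In both cases $(H,A)$ is a Donkin pair, and the nonzero weights of $A$ on $V$ are $\pm2$, with multiplicity $m$. If $\dim V$ is odd, we embed $\SO(V)$ in $\SO_{\dim V+1}$, which is a Donkin pair. Lemma~\ref{lem:non}(1) now shows that $(\SO(V),H)$ is not a Donkin pair. The same therefore holds in $\Spin(V)$. \qed

\begin{rmk}\label{rmk:a2}
Let $x$ be regular in the Levi subalgebra of $\GL_3\times\SO_n$, with $n\ge3$. The regular element of $\mathfrak{so}_n$ sends some vector $v$ to a nonsingular vector in its kernel. So $Q_3(v)\neq0$, and condition~\eqref{it:orth} holds. On the other hand, the condition never holds for $\dim V\le8$: if $a_3=1$, then $\dim V_0\le2$ and $x$ vanishes on $V_0$.
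\end{rmk}

\subsection{Donkin elements in \texorpdfstring{$F_4$ and $E_n$}{F4 and En} for odd \texorpdfstring{$p$}{p}}\label{ss:odd}

By (F3) applied to $M$, the element $x$ is standard. We show that $(G,H_x)$ is a Donkin pair unless $x$ is in Table~\ref{tab:main}.

Suppose first that $\tau$ has an odd weight on $\fg$. The proper subgroup $G_1=C_G(\tau(-1))^\circ$ has the same $L$ and $\fg(2)^\sst$ as $G$. By (F2) and (F3), $x$ is standard for $G_1$, with the same group $H_x$. By Lemma~\ref{lem:levi}(1), applied to $L$ in $G$ and in $G_1$, it suffices to treat $G_1$.

We use~\cite{ah} for the classical factors of $G_1$ and induction for the others. This works unless $p=3$, $G_1=E_7A_1\subset E_8$, and the $E_7$-component of $x$ has type $A_3A_2A_1$ or $A_4A_2$. The cocharacters of these two types have odd and even weights, respectively, on the $56$-dimensional module. Since $\tau$ is odd on $\fg/\fg_1=56\otimes2$, the $A_1$-component of $x$ is zero in the first case and nonzero in the second. So $x$ has type $A_3A_2A_1$ or $A_4A_2A_1$, and is in the table.

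Now let $\tau$ be even. We claim that its stratum is a single orbit. By (F3), it suffices to show that for $(E_8,3)$ the non-even stratum $A_7$ contains two orbits. Let $z$ be regular in a Levi subalgebra of type $A_7$, and grade $\fg$ by its cocharacter. On the summand $\wedge^3\bk^8$ of $\fg$, the map $z$ from weight $1$ to weight $3$ is a $6\times6$ matrix of determinant $\pm3$. So there is a $y\in\fg(3)\smallsetminus[\fg(1),z]$. Then $z$ and $z+y$ are not conjugate under their common optimal parabolic, and hence not under $G$. This proves the claim.

It follows that $\dim H_x=d(\tau)$. If $d(\tau)\le2$, then $H_x$ is a torus. Otherwise it suffices to find a Donkin pair $(G,H)$ such that $H\subset L$ has dimension $d(\tau)$ and fixes a point of $\fg(2)^\sst$. The even orbits with $d(\tau)\ge3$ are as follows.

\begin{itemize}
\item In $E_8$ there are thirteen. For $A_2$, $A_4$, $D_4(a_1)$ and $E_6(a_1)$, (C1) gives $H=E_6$, $A_4$, $D_4$ and $A_2$. For $D_5$, (C2) gives $B_3$. For $D_4$, $E_6$ and $E_6(a_3)$, (C3) gives $F_4$, $G_2$ and $G_2$. For $D_4A_2$, (C4) gives $\tilde A_2\subset F_4$. The other four are in Table~\ref{tab:odd}.
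\item In $E_6$ and $E_7$, an orbit with one of these labels is handled by passing to a Levi subgroup of $H_x$, as in Lemma~\ref{lem:levi}(2). This leaves six orbits in $E_7$.

Three of them, with diagrams $0000002$, $2000002$ and $2000022$, come from the diagrams $D_4$, $D_5$ and $E_6$ of $E_8$ by deleting the last node. This changes neither $L'$ nor $d(\tau)$, and removes a trivial $L'$-summand from $\fg(2)$. So the same $H$ works. The orbit $D_5(a_1)A_1$ is covered by Lemma~\ref{lem:d5a1}. The other two are in Table~\ref{tab:odd}.
\item In $F_4$, (C1) gives $H=\tilde A_2$ for the orbit $A_2$. The other two are in Table~\ref{tab:odd}.
\end{itemize}

\begin{table}[ht]
\[
\begin{array}{llllll}
G&\text{Orbit}&\text{Diagram}&L'&\fg(2)&H\\ \hline
F_4&\tilde A_2&0002&B_3&8&G_2\\
F_4&B_3&2200&A_2&\Sym^23\oplus1&\SO_3\\
E_7&A_2A_1^3&0200000&A_6&\wedge^37&G_2\subset\SO_7\\
E_7&A_3A_2A_1\ (*)&0000200&A_4A_2&\wedge^25\otimes3&A_1\\
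E_8&A_2^2&20000000&D_7&64&G_2G_2\subset B_3B_3\\
E_8&D_4(a_1)A_2\ (*)&02000000&A_7&\wedge^38&\PGL_3\\
E_8&A_4A_2\ (*)&00000200&D_5A_2&16\otimes3&A_1A_1\\
E_8&A_6&20000200&D_4A_2&8\oplus(8'\otimes3)&A_1A_1
\end{array}
\]
\caption{The remaining even orbits for odd $p$. Modules are named by their dimensions. Rows marked $(*)$ require $p>3$.}\label{tab:odd}
\end{table}

Three embeddings in the table need a description. In each, $H$ acts through $\Sym^2N$ on the natural module of the factor $A_2$. For $A_3A_2A_1$, it acts on $\bk^5$ by $\Sym^4N$. For $A_4A_2$, it maps to $\SL_4\times\SL_2\times\SL_2=D_3D_2\subset D_5$ by $(\Sym^3N,N,N')$. For $A_6$, it maps onto $A_1\tilde A_1\subset G_2\subset D_4$, acting on each $8$-dimensional module by $\bk\oplus\Sym^2N\oplus(N\otimes N')$.

In every row $\dim H=d(\tau)$, and $(L',H)$ is a Donkin pair by Proposition~\ref{prop:list}. The natural modules show that $H$ lies in no proper parabolic subgroup of $L'$. The summands $V_\alpha$ of $\fg(2)$ are indexed by the nodes $\alpha$ labelled $2$. They are tilting modules, so $\dim V_\alpha^H$ is given by characters, and in each case there is a nonzero $y_\alpha\in V_\alpha^H$.

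By (F1), $y_\alpha$ is not in the null cone of $L'$. Choose a nonconstant homogeneous $L'$-invariant $f_\alpha$ on $V_\alpha$ with $f_\alpha(y_\alpha)\ne0$. The weights of the $f_\alpha$ form a rational basis of the characters of $L$, and $L$ has a dense orbit. So a power of any nonzero semi-invariant is, up to a scalar, a Laurent monomial in the $f_\alpha$. Hence $\sum y_\alpha\in\fg(2)^\sst$, as required. \qed

\subsection{The exceptions for \texorpdfstring{$p=3$}{p=3}}

Consider first $A_4A_2$ and $A_3A_2A_1$ in $E_7$, and $D_4(a_1)A_2$ in $E_8$. The first has diagram $0002000$, with $L'=\SL_2\times\SL_3\times\SL_4$ and $\fg(2)=2\otimes3\otimes4$. The other two appear in Table~\ref{tab:odd}. In each case we define $H\subset L'$, of dimension $d(\tau)$, by its action on the natural modules, and we give a vector $y\in\fg(2)^H$.
\begin{enumerate}
\item[(a)] For $A_4A_2$, let $\SL_2$ act on $N$, $\Sym^2N$ and $U=\Sym^3N$. Let $y\colon N\otimes\Sym^2N\to U$ be multiplication.
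\item[(b)] For $A_3A_2A_1$, let $\PGL_2$ act on $U=\Sym^4N$ and $\Sym^2N$. Let $y\colon\wedge^2U\to\Sym^2N$ be the projection to the Steinberg summand.
\item[(c)] For $D_4(a_1)A_2$, let $\PGL_3$ act on $U=\mathfrak{gl}_3/\bk$. Let $y(a,b,c)=\operatorname{tr}([a,b]c)$.
\end{enumerate}

In each case $U$ has a unique proper nonzero submodule $U_0$, of dimension $2$, $4$ and $7$, respectively. So the stabilizer of $U_0$ is the only proper parabolic subgroup of $L'$ containing $H$. In (a) the image of $y$ is not contained in $U_0$. In (b) and (c) the restriction of $y$ to $U_0$ is nonzero; for (b), note that $U_0=N\otimes N^{(1)}$, so that $\Sym^2N\subset\wedge^2U_0$. Thus $y$ has a component of negative weight for every cocharacter of $L'$ defining this parabolic. By (F1), $y\in\fg(2)^\sst$. Hence $H=H_y$.

Write $56$ for the minuscule module of $E_7$. Ignoring duals, we have the following decompositions under $L'$:
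\begin{align*}
\text{(a)}\quad 56&=\bigl(4\oplus(2\otimes3)\oplus(3\otimes4)\bigr)^{\oplus2}\oplus(2\otimes\wedge^24),\\
\text{(b)}\quad 56&=\bigl(3\oplus\wedge^25\oplus(5\otimes3)\bigr)^{\oplus2},\\
\text{(c)}\quad\ \fg&=(8\otimes8)\oplus\bigl(8\oplus\wedge^28\oplus\wedge^38\bigr)^{\oplus2}.
\end{align*}
These are tilting $G$-modules, and their characters on $H$ are
\[
3\chi_5+7\chi_3+5\chi_1,\qquad4\chi_6+2\chi_4+6\chi_2,\qquad
3\chi_{22}+5\chi_{30}+5\chi_{03}+8\chi_{11}+3\chi_{00}.
\]
For $p=3$ the relevant indecomposable tilting modules have characters
\[
\chi_5,\quad\chi_3+\chi_1,\quad\chi_6+\chi_4,\quad\chi_{22},\quad\chi_{30}+\chi_{11},\quad\chi_{03}+\chi_{11}.
\]
So the three characters have too few copies of $\chi_1$, $\chi_4$ and $\chi_{11}$, respectively, to be tilting characters. By Lemma~\ref{lem:recog}(1), this rules out every Levi factor.

The orbits $A_4A_2$ and $A_3A_2A_1$ of $E_8$ follow by Lemma~\ref{lem:levi}(2). Finally, add to the vector $y$ of (a) a root vector orthogonal to $E_7$. The sum has type $A_4A_2A_1$, and the same $\SL_2$ is a Levi factor by Lemma~\ref{lem:recog}(3). The odd-weight part of $\mathfrak e_8$ for this $\SL_2$ is $56^{\oplus2}$, which gives the same contradiction. \qed

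\subsection{Donkin elements in \texorpdfstring{$F_4$ and $E_n$}{F4 and En} for \texorpdfstring{$p=2$}{p=2}}

We first list the distinguished orbits that we need. In types $A_n$ and $E_6$ they are standard, by (F3). In type $D_n$ they are given by the normal forms $\bigoplus W_{l_i}(n_i)$ of~\cite{hesselink} and~\cite[Chapter~5]{ls}. Here $\sum n_i=n$ and $(n_i+1)/2<l_i\le n_i$, and the sequences $l_i$ and $n_i-l_i$ decrease strictly. The form $W_l(l)$ is the regular element of $\mathfrak{so}_{2l}$. So $D_4$ and $D_5$ each have two distinguished orbits, both standard. The group $D_7$ has four, of which $W_7(7)$ and $W_4(5)\oplus W_2(2)$ kill a nonsingular vector.

Standard elements of types $D_4(a_1)$, $D_7(a_1)$ and $D_7(a_2)$ kill no nonsingular vector of the natural module $V$. To see this, grade $V$ by $\tau$. The determinant of $x\colon V(-2)\to V(0)$ is a nonzero semi-invariant. So is the discriminant of $v\mapsto Q(x^jv)$ on each $V(-2j)$, a space of dimension at most two. By Lemma~\ref{lem:semi} and adjointness, $x$ is injective on $V({\le}0)$. Hence $\ker x$ lies in the totally singular space $V({>}0)$. In particular, $D_7(a_1)$ and $D_7(a_2)$ are the remaining two distinguished orbits of $D_7$.

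\subsubsection*{Type $E_8$}
Write $[M]$ for any distinguished orbit of $M$. Write $[D_n]^+$ or $[D_n]^-$ according as its elements do or do not kill a nonsingular vector. Running through the $39$ classes of Levi subgroups other than $G$ and the maximal torus, we see that every orbit under consideration is in Table~\ref{tab:main} or Table~\ref{tab:two}.

\begin{table}[ht]
\[
\begin{array}{llll}
\text{Orbits}&H&\text{From}&M_r\\ \hline
A_1,\ A_2,\ A_2A_1&E_7,\ E_6,\ A_5&\text{(C1)}&\\
A_4,\ A_4A_1,\ [E_7]&A_4,\ A_2T_1,\ A_1&\text{(C1)}&\\
D_4(a_1),\ D_4(a_1)A_1&D_4,\ A_1^3&\text{(C1)}&D_5,\ D_5A_1\\
{[D_5]^-},\ [D_6]^-&D_3,\ D_2&\text{(C1)}&D_6,\ D_7\\
E_6(a_1),\ E_6(a_1)A_1,\ D_7(a_2)&A_2,\ T_1,\ T_1&\text{(C1)}&E_7,\ E_8,\ E_8\\
{[D_n]^+}\quad(n=2,3,5,6,7)&B_{8-n}&\text{(C2)}&\\
A_1^3,\ D_4,\ A_5&F_4A_1,\ F_4,\ G_2A_1&\text{(C3)}&\\
E_6,\ E_6(a_3)&G_2&\text{(C3)}&\\
A_3A_1,\ A_3A_1^2&B_3A_1,\ C_2A_1\subset B_5&\text{(C4)}&\\
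D_4A_1&C_3\subset F_4&\text{(C4)}&\\
D_5A_1&A_1^2\subset B_3&\text{(C4)}&\\
A_5A_1&A_1^2\subset G_2A_1&\text{(C4)}&\\
E_6A_1,\ E_6(a_3)A_1&A_1\subset G_2&\text{(C4)}&\\
A_4A_1^2&A_1T_1\subset A_4&\text{(C4)}&D_7\\
A_1^4,\ A_3^2,\ A_7&C_4,\ C_2,\ A_1&\text{see text}&
\end{array}
\]
\caption{Donkin elements of $E_8$ for $p=2$. Here $T_1$ is a one-dimensional torus.}\label{tab:two}
\end{table}

In the rows marked (C4), $y$ is a long root vector and $H$ is the derived group of a Levi subgroup of $H_0$, with two exceptions. For $A_3A_1^2$ and $A_4A_1^2$, the element $y$ is regular for a Levi subgroup $\GL_2\times\GL_2\times\SO_3$ of $\SO_{11}$, or has Jordan type $(2,2,1)$ in $\mathfrak{sl}_5$. Then $H$ is the Levi factor given by \S\ref{ss:class}. For $A_5A_1$ we take $y\in\fg_2$.

In the last row, $x$ has $a$ Jordan blocks of size $m\in\{2,4,8\}$ in the Levi subalgebra $\mathfrak{gl}_8$. Up to duals, $\fg=\mathfrak{gl}_8\oplus(8\oplus\wedge^28\oplus\wedge^38)^{\oplus2}$. The summands on which $\tau$ is even form a subalgebra of type $D_8$, so $L\subset D_8$. By \S\ref{ss:class}, $x$ is fixed by a group $\Sp_{2a}$ embedded diagonally in $L'=\SL_{2a}^{m/2}$.

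In every row $(G,H)$ is a Donkin pair, $H'$ is simply connected, and $H$ has rank $\dim S$. By the description of $N_G(M)/M$ in~\cite{howlett}, the roots of $H$ account for all reflections $r$ in this group, except those for which $M_r$ has the type shown in the last column. By Lemma~\ref{lem:recog}, $H$ is a Levi factor once we know that $(M_r^x)^\circ$ is solvable for these $r$.

When $M_r$ is classical, this follows from Lemma~\ref{lem:odd}. For $A_4A_1^2$ we have $m=5$, and $x^2$ vanishes on $V_0=\bk^4$. In the other cases $m=1$, and $x$ kills no nonsingular vector of $V_0$. (The orbit $D_4(a_1)$ is stable under triality.) Three cases remain.
\begin{itemize}
\item The orbit $E_6(a_1)$ of $E_7$ has diagram $2002020$, so $L'=\SL_2^4$. One component of $x$ is a $2\times2\times2$ tensor for three of the factors. Another is a $2\times2$ matrix linking one of these to the fourth. By Lemma~\ref{lem:semi}, the tensor has nonzero hyperdeterminant and the matrix is invertible. The tensor is then conjugate to $e_1^{\otimes3}+e_2^{\otimes3}$, whose connected stabilizer is a torus. So $H_x$ is a torus.
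\item For $E_6(a_1)A_1$, the even part of $\fg$ has type $E_7A_1$. So $H_x$ is the torus of the previous case.
\item For $D_7(a_2)$ we have $\tau=(8,6,4,4,2,2,0,0)$ in the coordinates of $D_8$. It is odd on the half-spin module, so $H_x\subset L\subset D_8$. By Lemma~\ref{lem:odd}, $H_x$ is a torus.
\end{itemize}

\subsubsection*{Types $E_7$ and $E_6$}
Lemma~\ref{lem:levi}(2) now covers all orbits outside Table~\ref{tab:main}, except $A_2^2$ and $A_2^2A_1$ in $E_6$. For $A_2^2$ we have $L'=\Spin_8$ and $\fg(2)=8\oplus8'$. Both components of $x$ are nonsingular by Lemma~\ref{lem:semi}, so $H_x=G_2\subset D_4$. Its long root subgroups generate $M^\dagger$. Adding a root vector of $M^\dagger$ to $x$ gives an element of type $A_2^2A_1$, fixed by a short root $\SL_2\subset G_2$. This is a Levi factor by Lemma~\ref{lem:recog}(3).

\subsubsection*{Type $F_4$}
If $M$ has type $A_1$, $\tilde A_1$, $A_1\tilde A_1$, $B_2$, $B_3$ or $C_3$, then $M^\dagger$ accounts for all reflections in $N_G(M)/M$, so it is a Levi factor. If $M$ has type $A_2$, the missing reflections have $M_r$ of type $B_3$, and they are excluded by Remark~\ref{rmk:a2}. For $\tilde A_2$, the element $x$ is a nonsingular spinor for $L'=\Spin_7$, so $H_x=G_2$. The orbit $\tilde A_2A_1$ follows from this one as in type $E_6$. Only $A_2\tilde A_1$ is left. \qed

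\subsection{The exceptions for \texorpdfstring{$p=2$}{p=2}}

Seven labels are ruled out by Lemma~\ref{lem:levi}(2) and \S\ref{ss:class}. Remark~\ref{rmk:a2} applies to the orbits
\[
A_2A_1^2,\quad A_2A_1^3,\quad A_2^2A_1^2,\quad A_3A_2,\quad D_4A_2
\]
in Levi subgroups of types $D_5$, $D_5A_1$, $D_5A_2$, $D_6$ and $D_7$, respectively. The orbit $A_2^2$ has $a_3=2$ in $D_6$. The orbit $D_4(a_1)A_2$ has $d(\tau)=3$ in $D_7$, so $\bar K=\bar K_3$ is not a torus there, by Proposition~\ref{prop:standard}.

For the other labels we use Lemma~\ref{lem:non}(2). It also applies inside $F_4$ and $E_7$, since these form Donkin pairs with $E_8$. For the following orbits $\dim S=1$, and $C_{E_8}(S)$ has the type shown.
\[
\begin{array}{l|lll}
C_{E_8}(S)&\text{in }F_4&\text{in }E_7&\text{in }E_8\\ \hline
A_6A_1&&A_6&A_6A_1\\
A_4A_2A_1&&A_4A_2&A_4A_2A_1\\
A_4A_3&&&A_4A_3\\
D_5A_2&A_2\tilde A_1&A_3A_2A_1&D_5(a_1)A_2,\ D_5A_2
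\end{array}
\]
It suffices to show that $\bar K$ is not a torus. For $D_5A_2$ this follows from Remark~\ref{rmk:a2}, applied in $D_8$. In the other cases $d(\tau)=3$, and Proposition~\ref{prop:standard} applies.

For $D_5(a_1)A_1$ in $E_7$ we have $\bar K\cong\PGL_2$, by Lemma~\ref{lem:d5a1}.

The orbit $D_7(a_1)$ of $E_8$ has diagram $20002002$. So $x=(\phi,s,u)$, where $(\phi,s)$ lies in the module of Lemma~\ref{lem:d5a1} and $u$ lies in the source $\bk^3$ of $\phi$. By Lemma~\ref{lem:semi}, $(\phi,s)$ is in the dense orbit and $\mathrm{Pf}(\phi u)\ne0$. Hence $H_x$ is the connected stabilizer of $u$ in the group $\PGL_2=\SO(\mathrm{Pf}\circ\phi)$. It contains $S$, so $u$ spans the zero weight space of a maximal torus. In characteristic $2$ this line is the radical of the polar form, which the whole group fixes. So again $\bar K\cong\PGL_2$.

Finally, the orbit $A_2^2A_1$ of $E_7$ contains the sum of an element of type $A_2^2$ in $D_6$ and a root vector orthogonal to $D_6$. It is fixed by the group $\Spin_4=\SL_2\times\SL_2$ acting on $\bk^4\otimes J_3$. The group $N_G(M)/M$ has only two reflections, so this is a Levi factor. By Lemma~\ref{lem:recog}(1), any Levi factor $H$ has a diagonal subgroup $A$ whose coroot is conjugate to $(2,2,2,0,0,0)$ in $D_6$. Its centralizer in $E_8$ has type $D_5A_2$. Since $(H,A)$ is a Donkin pair, $(G,H)$ is not.

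The labels ruled out in $E_7$ are also ruled out in $E_8$, by Lemma~\ref{lem:levi}(2). This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proofs of the corollaries}

By Theorem~\ref{thm:main} and Remark~\ref{rmk:a2}, Corollary~\ref{cor:range} holds when $G$ is quasi-simple and simply connected. Its first assertion passes to products with each other and with tori, and then along central isogenies. The converse follows from Lemma~\ref{lem:levi}(2).

For Corollary~\ref{cor:levi}, a Donkin element has a Levi factor by definition. All other nilpotent elements in exceptional types lie in the standard orbits of Table~\ref{tab:main}, so Proposition~\ref{prop:standard} applies to them. \qed

\end{document}
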